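\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Eh}{\mathbb E^{h}}
\newcommand{\Ph}{\operatorname{Pr}^{h}}
\newcommand{\Em}{\mathbf E}
\newcommand{\M}{\mathcal M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Wc}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
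\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}

\title[Supremum of typical Hecke cusp forms]{On the supremum of typical Hecke cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hecke eigenform for the full modular group is drawn uniformly from those whose weight lies in a short interval around $K$. It is proved that, with probability close to $1$, its supremum on a fixed compact set with non-empty interior is at least of order $\sqrt{\log K}$, which is the size of the supremum of a random cusp form. It is also proved that the supremum exceeds $A\sqrt{\log K}$ with probability $\gg A^{-6}$. Hence the upper bound predicted by the random model fails, whatever the constant, for a positive proportion of Hecke eigenforms. Both results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

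\subsection{Hecke cusp forms and random cusp forms}

For even $k$ let $S_k$ be the space of cusp forms of weight $k$ for $\Gamma=\operatorname{SL}_2(\Z)$, with the norm $\|f\|^2=\int_{\Gamma\backslash\mathbb H}|f(z)|^2y^{k-2}\,dx\,dy$. Fix a compact set $\Cc\subset\mathbb H$ with non-empty interior, and put
\[
\M(f)=\sup_{z\in\Cc}y^{k/2}|f(z)|.
\]
Huang, Lester, Wigman and Yesha \cite{HLWY} studied $\M(g_k)$ for a form $g_k$ uniformly distributed on the unit sphere of $S_k$. They proved that its expectation is $\asymp\sqrt{\log k}$, and that, for suitable constants $c,c',c''>0$ and all $r>0$,
\begin{equation}\label{eq:random}
\Pr\big(\M(g_k)<c'\sqrt{\log k}-r\big)\le 2e^{-cr^2},\qquad
\Pr\big(\M(g_k)>c''\sqrt{\log k}+r\big)\le 2e^{-cr^2}.
\end{equation}

The random form $g_k$ is meant as a model for Hecke eigenforms, and this paper tests the model against the eigenforms themselves. Let $\Hc_k$ be an orthonormal basis of $S_k$ consisting of Hecke eigenforms. Fix $0<\theta\le1$, let $K$ be large, let $K^\theta\le H\le K$, and set
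\[
\Wc=\{k\in2\Z:\ K\le k\le K+H\},\qquad \Hc=\bigcup_{k\in\Wc}\Hc_k .
\]
From now on $\Pr$ and $\E$ refer to a form $f$ drawn uniformly from the finite set $\Hc$.

\subsection{Statement of the principal result}

Typical Hecke eigenforms satisfy a lower bound of the order given by \eqref{eq:random}, but their upper tail is quite different.

\begin{theorem}\label{thm:main}
Let $f$ be drawn uniformly from $\Hc$.
\begin{enumerate}[i.]
\item For every $\eta>0$ there is a constant $c_0=c_0(\eta,\theta)>0$ such that, for all sufficiently large $K$,
\[
\Pr\big(\M(f)\ge c_0\sqrt{\log K}\big)\ge1-\eta .
\]
\item There is a constant $c=c(\theta)>0$ such that, for all sufficiently large $K$ and all $1\le A\le(\log K)^{2/3}$,
\[
\Pr\big(\M(f)\ge A\sqrt{\log K}\big)\ge cA^{-6}.
\]
\end{enumerate}
Both statements remain true if the supremum is restricted to the CM points of $\Cc$ with discriminant at most $(\log K)^4$ in absolute value.
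\end{theorem}

The following corollary is immediate; for its last assertion, integrate Theorem \ref{thm:main}(ii.) against $6A^5\,dA$.

\begin{corollary}\label{cor:main}
Let $K\to\infty$.
\begin{enumerate}[i.]
\item If $\delta_K\to0$, then $\M(f)\ge\delta_K\sqrt{\log K}$ for all but $o(|\Hc|)$ forms $f\in\Hc$.
\item There is no constant $C$ such that $\M(f)\le C\sqrt{\log K}$ for all but $o(|\Hc|)$ forms $f\in\Hc$.
\item One has $\E[\M(f)]\gg\sqrt{\log K}$ and $\E[\M(f)^6]\gg(\log K)^3\log\log K$.
\end{enumerate}
\end{corollary}

By comparison, \eqref{eq:random} shows that the sixth moment of $\M(g_k)$ is $O((\log k)^3)$.

\subsection{Conventions}

\begin{enumerate}[$\bullet$]
\item Implied constants, and constants named $C$, may depend on $\theta$. Dependence on other parameters is shown by a subscript. The symbol $o(1)$ refers to $K\to\infty$, and $K$ is always large in terms of all fixed parameters.
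\item We put $Q=K^{\theta/1000}$ and $N=Q^{1/5}$. A quantity is \emph{negligible} if it is $O_R(K^{-R})$ for every $R$.
\item The Hecke eigenvalues $\lambda_f(n)$ are normalized so that Deligne's bound reads $|\lambda_f(n)|\le\tau(n)$. We write $L_f=L(1,\operatorname{sym}^2f)$.
\item The norm of an ideal $\fa$ is $|\fa|$, the number of prime factors of $n$ with multiplicity is $\Omega(n)$, and $\|x\|$ is the distance from a real number $x$ to $\Z$.
\end{enumerate}

\subsection{Outline of the paper}

Earlier work and the method are discussed in \S\ref{sec:disc}. In \S\ref{sec:moments} we evaluate twisted moments of the $L$-values attached to CM points. In \S\ref{sec:res} these moments are used to detect large deviations. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}.

\section{Discussion}\label{sec:disc}

\subsection{Background}

Every $f\in S_k$ of norm one satisfies $\M(f)\ll_\Cc k^{1/2}$, by Rudnick \cite{Rud}. For Hecke eigenforms Xia \cite{Xia} showed that the supremum over all of $\mathbb H$ is $k^{1/4+o(1)}$. His lower bound comes from the cusp and says nothing about compact sets, where $\M(f)=k^{o(1)}$ is expected.

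Lower bounds on compact sets have mostly been studied for Hecke--Maass forms of eigenvalue $\lambda$. For these the random wave model suggests the order $\sqrt{\log\lambda}$, see \cite{Sar}. Iwaniec and Sarnak \cite{IS} found a subsequence taking values $\gg\sqrt{\log\log\lambda}$ at a fixed CM point. Mili\'cevi\'c \cite{Mil} improved this to $\exp((1+o(1))\sqrt{\log\lambda/\log\log\lambda})$ by means of the resonance method \cite{Sou}. These arguments produce exceptional forms, and give no information about a positive proportion of the spectrum. They leave open whether a typical eigenform is unbounded on a given compact set, and whether the random model becomes accurate once a set of density zero is discarded.

Theorem \ref{thm:main} settles both questions for holomorphic forms: the answer to the first is yes, and to the second no. We know of no earlier lower bound for $\M(f)$ that tends to infinity on a positive proportion of Hecke eigenforms.

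\subsection{Discussion of results}

\subsubsection{{\bf The role of the Hecke basis}}
Han and Huang \cite{HH} constructed uniformly bounded orthonormal systems in $S_k$ with more than $0.99\dim S_k$ elements. Theorem \ref{thm:main}(i.) is therefore false for general orthonormal bases, and cannot follow from the Bergman kernel alone.

\subsubsection{{\bf Why the scale is the same}}
The following heuristic is not used in the proofs. The values of $f$ at the $h\approx\sqrt D$ CM points of discriminant $-D$ are governed by $h$ central $L$-values, and a single $L$-value of size $Y$ contributes about $Y/h$ to $y^k|f|^2$ at each of these points. Following Keating and Snaith \cite{KS}, one expects $\log Y$ to be Gaussian with variance $\log\log K$ and mean $-\frac12\log\log K$. The discriminants $D\approx(\log K)^a$ supply $(\log K)^{3a/2}$ such $L$-values, the largest of which should be $(\log K)^{\sqrt{3a}-1/2}$. It contributes
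\[
(\log K)^{\sqrt{3a}-1/2-a/2}.
\]
The exponent is largest at $a=3$, where it equals $1$. So the arithmetic peaks have the same order of magnitude as the Gaussian peaks of a random form. Since an arithmetic peak comes from one log-normal variable, its tail is polynomial.

\subsubsection{{\bf What remains open}}
No upper bound for $\M(f)$ is proved here. The heuristic suggests that Theorem \ref{thm:main} is sharp, in the sense that $\M(f)/\sqrt{\log K}$ has a non-degenerate limit law with tail $\asymp A^{-6}$. The average over $k$ is used in Proposition \ref{prop:twisted}. To treat each weight separately one would need, among other things, a power saving in shifted convolution sums of CM forms of large weight, uniform in the field and the shift.

\subsection{On the proofs of the main results}

\subsubsection{{\bf Twisted moments}}
We need the mean of a product of two central $L$-values, attached to possibly different quadratic fields, against a Dirichlet polynomial whose length is a power of $K$. One $L$-value is written as a CM period and summed exactly with the Bergman kernel. The lattice computation is of the kind introduced by Gross and Zagier \cite{GZ}; compare the exact averages in \cite{MR}. The other $L$-value is opened by an approximate functional equation. With this asymmetric treatment there are no off-diagonal main terms, and the error reduces to counting solutions of Pell equations.

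\subsubsection{{\bf Large deviations}}
We apply the second moment method to a weighted count of large $L$-values. Several ingredients are borrowed: resonators \cite{Sou}, the comparison of twisted moments with a random Euler product \cite{RS,BELP}, and the use of mollified moments for sharp lower bounds on large deviations \cite{AB,AC}. Here we also need large deviations for different fields to be asymptotically independent. For this we use a resonator that imitates a bump function of bounded width in the logarithm of the Euler product. Its joint moments are all given by one Gaussian integral.

\section{Analysis of twisted moments}\label{sec:moments}

\subsection{Statement of results: CM periods and their random model}

Let $D>3$ be squarefree with $D\equiv3\pmod4$. The field $\mathbb Q(\sqrt{-D})\subset\C$ has quadratic character $\chi_D$, class number $h_D=\sqrt D\,L(1,\chi_D)/\pi$, and different $\fd=(\sqrt{-D})$. We call $D$ \emph{admissible} if moreover
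\begin{equation}\label{eq:adm}
C_0^{-1}\le L(1,\chi_D)\le C_0,\qquad \sum_{p\mid D}p^{-1/2}\le C_0 .
\end{equation}
The last sum has bounded mean, and $\log L(1,\chi_D)$ has a limiting distribution (see \cite{GS}). So we may fix $C_0$ such that $[x,2x]$ contains $\gg x$ admissible numbers for all large $x$. All discriminants below are admissible and at most $(\log K)^4$. We shall use the standard bound
\begin{equation}\label{eq:lip}
L(1+u,\chi_D)-L(1,\chi_D)\ll|u|(\log D)^2\qquad(\Re u\ge0).
\end{equation}

Let $\Xi_k(D)$ be the set of the $h_D$ characters $\xi$ of the group of fractional ideals that satisfy $\xi((\alpha))=(\alpha/|\alpha|)^k$. They are trivial on rational ideals, so $a_\xi(n)=\sum_{|\fn|=n}\xi(\fn)$ is real and multiplicative, with $|a_\xi(n)|\le\tau(n)$. For $f\in\Hc_k$ consider the Rankin--Selberg $L$-function and its normalized central value
\[
L(s,f\times\xi)=L(2s,\chi_D)\sum_{n\ge1}\frac{\lambda_f(n)a_\xi(n)}{n^s},\qquad
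Y_\xi=Y_\xi(f)=\frac{L(\frac12,f\times\xi)}{2L(1,\chi_D)} .
\]
The function $(D/4\pi^2)^s\Gamma(s+\frac12)\Gamma(s+k-\frac12)L(s,f\times\xi)$ is entire and invariant under $s\mapsto1-s$, see \cite[\S4.1]{BDP}.

We regard $f$ as a function of lattices in $\C$ by setting
\[
F\big(\omega(\Z z+\Z)\big)=(\omega/|\omega|)^{-k}y^{k/2}f(z)\qquad(\omega\in\C^\times,\ z\in\mathbb H).
\]
Then $\xi(\fa)F(\fa)$ depends only on the class of $\fa$. Its average $P_\xi$ satisfies
\begin{equation}\label{eq:period}
P_\xi=\frac1{h_D}\sum_{[\fa]}\xi(\fa)F(\fa),\qquad
F(\fa)=\sum_{\xi\in\Xi_k(D)}\overline{\xi(\fa)}P_\xi .
\end{equation}
Waldspurger's formula \cite{Wal}, in the explicit form of \cite[Theorems 4.6 and 5.4]{BDP} with level one, conductor one and $j=0$, reads in this normalization
\begin{equation}\label{eq:wald}
L_f|P_\xi|^2=\frac{\sqrt D}{4h_D^2}L(\tfrac12,f\times\xi)=\frac{\pi}{2h_D}Y_\xi .
\end{equation}
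In particular $Y_\xi\ge0$.

Until \S\ref{sec:weights} we work with the harmonic average
\[
\Eh[\phi]=\frac1{|\Wc|}\sum_{k\in\Wc}\sum_{f\in\Hc_k}\omega_f\,\phi(f),\qquad \omega_f=\frac{2\pi^2}{(k-1)L_f},
\]
and we write $\Ph$ for the corresponding measure. Petersson's formula \cite[Chapter 14]{IK} gives
\begin{equation}\label{eq:pet}
\sum_{f\in\Hc_k}\omega_f\lambda_f(n)=\mathbf 1_{n=1}+O(e^{-k})\qquad(n\le k).
\end{equation}
When $\phi$ involves a pair $\xi\in\Xi_k(D)$, $\xi'\in\Xi_k(D')$, the symbol $\Eh$ includes an average over this pair, taken for each $k$ in one of two ways:
\begin{enumerate}[(I)]
\item $D\ne D'$, and $\xi,\xi'$ are uniform and independent;
\item $D=D'$, $\xi$ is uniform, and $\xi'=\xi\psi$ for a fixed class group character $\psi$.
\end{enumerate}

We now describe the random model, whose expectation is denoted $\Em$. In case (I), $(\xi,\xi')$ is Haar distributed on the pairs of unitary characters of the two ideal groups that are trivial on rational ideals and satisfy $\xi(\fd)=\xi'(\fd')$. In case (II), $\xi$ is Haar distributed on the unitary characters trivial on rational ideals, and $\xi'=\xi\psi$. The eigenvalues $\lambda_f(n)$ are replaced by the multiplicative function with $X(p^j)=\sin((j+1)\varphi_p)/\sin\varphi_p$. The angles $\varphi_p$ have the Sato--Tate law and are independent of each other and of the characters.

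At ramified primes the characters take the values $\pm1$. Once these signs are fixed, the data at different rational primes are independent. At a split prime $\xi(\fp)$ is uniform on the unit circle, and in case (I) it is independent of $\xi'$.

Put
\[
\Lc_p(u;\xi)=\sum_{j\ge0}\frac{X(p^j)a_\xi(p^j)}{p^{j(1/2+u)}} .
\]
If $\phi$ involves finitely many of the angles, let $\Em_\xi[\phi]=\Em[\phi\prod_{p\le x}\Lc_p(0;\xi)]$ for large $x$. Since the $X(n)$ are orthonormal, this does not depend on $x$, and it is computed by replacing each $X(n)$ with $a_\xi(n)/\sqrt n$.

A \emph{short polynomial} is an expression
\[
\Psi=\sum_{\ell,|\fl|,|\fl'|\le Q}c(\ell,\fl,\fl')\,\lambda_f(\ell)\xi(\fl)\xi'(\fl'),\qquad \sum|c(\ell,\fl,\fl')|\le Q,
\]
with integral ideals $\fl,\fl'$ and coefficients independent of $k,f,\xi,\xi'$. We use the same letter for its counterpart in the model.

\begin{proposition}[Twisted moments]\label{prop:twisted}
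In both cases (I) and (II), every short polynomial $\Psi$ satisfies
\begin{align}
\Eh[\Psi]&=\Em[\Psi]+O(Q^{-1}),\label{eq:m0}\\
\Eh[Y_\xi\Psi]&=\Em_\xi[\Psi]+O(Q^{-1}),\label{eq:m1}\\
\Eh[Y_\xi Y_{\xi'}\Psi]&=\sum_{n\ge1}\frac{V(n)}{\sqrt n}\,\Em_\xi[X(n)a_{\xi'}(n)\Psi]+O(Q^{-1}).\label{eq:m2}
\end{align}
Here $V(1)=1+o(1)$, and on the line $u=(1+it)/\log N$ we have
\begin{equation}\label{eq:V}
V(n)=\frac1{2\pi i}\int J(u)n^{-u}\frac{du}u,\qquad J(u)\ll(1+|t|)e^{-|t|^{1/2}} .
\end{equation}
\end{proposition}

\subsection{The Bergman kernel at CM points}

\begin{lemma}\label{lem:kernel}
For $\xi,\xi'\in\Xi_k(D)$ and $n\ge1$,
\[
\frac{4\pi h_D}{k-1}\sum_{f\in\Hc_k}\lambda_f(n)P_\xi\overline{P_{\xi'}}
=\mathbf 1_{\xi=\xi'}\frac{a_\xi(n)}{\sqrt n}
+\frac1{\sqrt n}\sum_{m\ge1}\Big(1+\frac m{Dn}\Big)^{-k/2}\sum_{|\fc|=Dn+m}\nu_n(\fc)\,\xi'(\fc\fd^{-1}),
\]
where $\fc$ runs over integral ideals and $|\nu_n(\fc)|\le2\tau(m)$. The numbers $\nu_n(\fc)$ depend on $k,\xi,\xi'$ only through the class group character $\xi/\xi'$.
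\end{lemma}

\begin{proof}
We start from the Bergman kernel identity (see \cite{Zag}, or \cite[\S3.2]{HLWY})
\[
\sum_{f\in\Hc_k}(\Im z\,\Im w)^{k/2}f(z)\overline{f(w)}=\frac{k-1}{8\pi}\sum_{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma}\bigg(\frac{2i\sqrt{\Im z\,\Im w}}{az+b-\overline w(cz+d)}\bigg)^k .
\]
Let $T\zeta=\alpha\zeta+\beta\overline\zeta$ be the real linear map taking the basis $(az+b,cz+d)/\sqrt{\Im z}$ to $(w,1)/\sqrt{\Im w}$. Then $|\alpha|^2-|\beta|^2=1$, and solving for $\alpha$ shows that the summand is $\overline\alpha^{\,-k}$. Also, $\sqrt n\,\lambda_f(n)F(\Lambda')$ is the sum of $F$ over the sublattices of index $n$ in $\Lambda'$. Therefore, for any lattices $\Lambda,\Lambda'$,
\begin{equation}\label{eq:lattice}
\sum_{f\in\Hc_k}\lambda_f(n)F(\Lambda)\overline{F(\Lambda')}=\frac{k-1}{8\pi\sqrt n}\sum_T\Big(\frac\alpha{|\alpha|}\Big)^k\Big(1-\frac{|\beta|^2}{|\alpha|^2}\Big)^{k/2},
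\end{equation}
where $T$ runs over the orientation preserving real linear maps with $T\Lambda\subset\Lambda'$ of index $n$. (The two sides transform in the same way when either lattice is multiplied by a complex number.)

Let $\Lambda=\fa$ and $\Lambda'=\fb$ run over fixed representatives of the ideal classes, and put $\omega=(1+\sqrt{-D})/2$. From
\[
T(\omega\zeta)-\overline\omega\,T\zeta=\sqrt{-D}\,\alpha\zeta,\qquad T(\omega\zeta)-\omega T\zeta=-\sqrt{-D}\,\beta\overline\zeta
\]
we see that $\fc=\alpha\fd\fa\fb^{-1}$ and $\beta\fd\overline\fa\fb^{-1}$ are integral. Let $m\ge0$ be the norm of the latter. As $|\alpha|^2-|\beta|^2=n|\fb|/|\fa|$, we have $|\fc|=Dn+m$ and $1-|\beta/\alpha|^2=(1+m/(Dn))^{-1}$. Moreover
\[
\xi(\fa)\overline{\xi'(\fb)}(\alpha/|\alpha|)^k=(\xi/\xi')(\fa)\,\xi'(\fc\fd^{-1}).
\]
The ideals $\fa$ and $\fc$ determine $\fb$, and they determine $\alpha$ up to sign. If $m\ge1$ there are then at most $2\tau(m)$ choices of $\beta$. If $m=0$ then $\beta=0$, and for each $\fa$ every integral ideal $\fc\fd^{-1}$ of norm $n$ occurs twice. The lemma follows on multiplying \eqref{eq:lattice} by $\xi(\fa)\overline{\xi'(\fb)}$ and summing.
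\end{proof}

The terms with $m>DnQ/K$ are negligible for $n\le K^3$. In particular, the whole sum over $m\ge1$ is negligible for $n\le Q$. By \eqref{eq:wald}, when $\xi=\xi'$ the left side in Lemma \ref{lem:kernel} equals
\begin{equation}\label{eq:first}
\sum_{f\in\Hc_k}\omega_fY_\xi(f)\lambda_f(n).
\end{equation}

\subsection{The approximate functional equation}

Fix an even smooth function $g:\R\to[0,1]$, supported in $[-1,1]$, with $g(0)=\int g=1$ and
\begin{equation}\label{eq:G}
G(u):=\int g(x)e^{ux}\,dx\ll\exp\big(|\Re u|-|u|^{1/2}\big)\qquad(u\in\C).
\end{equation}
For example, convolve the indicator of $[-\frac12,\frac12]$ with the uniform densities on the intervals $|x|\le j^{-3/2}/10$, $j\ge1$. The functional equation gives in the usual way \cite[Theorem 5.3]{IK}
\begin{equation}\label{eq:afe}
Y_{\xi'}=\sum_{n\ge1}\frac{\lambda_f(n)a_{\xi'}(n)}{\sqrt n}V_k(n),\qquad V_k(n)=\frac1{2\pi i}\int_{(1)}J_k(u)n^{-u}\frac{du}u,
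\end{equation}
where
\[
J_k(u)=G(u\log N)\Big(\frac{D'}{4\pi^2}\Big)^u\frac{\Gamma(1+u)\Gamma(k+u)}{\Gamma(k)}\,\frac{L(1+2u,\chi_{D'})}{L(1,\chi_{D'})}.
\]
Moving the contour far to the right gives $V_k(n)\ll_Rn^{-R}$ for $n>KN^2$. Moving it to $\Re u=-\frac14$ gives $V_k(1)=1+o(1)$. On the line $\Re u=1/\log N$ the function $J_k$ satisfies the bound in \eqref{eq:V}, by \eqref{eq:adm}, \eqref{eq:lip} and \eqref{eq:G}, and $\partial_kJ_k(u)\ll|uJ_k(u)|/K$. Hence
\begin{equation}\label{eq:Vk}
V_k(n)\ll1,\qquad\partial_kV_k(n)\ll1/K .
\end{equation}
The functions $V$ and $J$ in Proposition \ref{prop:twisted} are the averages of $V_k$ and $J_k$ over $k\in\Wc$.

As a check on the constant in \eqref{eq:wald}, note that \eqref{eq:afe} and Petersson's formula give $\sum_f\omega_fY_\xi\sim1$, in agreement with Lemma \ref{lem:kernel} and \eqref{eq:first}.

\subsection{Averaging over the weight: Proof of Proposition \ref{prop:twisted}}

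\begin{proof}
It suffices to treat $\Psi=\lambda_f(\ell)\xi(\fl)\xi'(\fl')$ with an error $O(Q^{-2})$.

Fix $k$ and fractional ideals $\fa,\fa'$. The average of $\xi(\fa)\xi'(\fa')$ over the characters vanishes unless
\begin{equation}\label{eq:ab}
\fa=a\fr,\qquad \fa'\fr=(b)
\end{equation}
for some $a\in\mathbb Q(\sqrt{-D})$ and $b\in\mathbb Q(\sqrt{-D'})$. Here $\fr=(1)$ in case (I). In case (II), $\fr$ belongs to a fixed set of integral class representatives of norm at most $D$. When \eqref{eq:ab} holds, the average is $\psi(\fa')e^{ik\vartheta}$, where $\vartheta=\arg(ab)$, and $\psi=1$ in case (I).

Call $(\fa,\fa')$ \emph{exact} if \eqref{eq:ab} holds with $ab\in\R$. In case (II) this says that $\fa\fa'$ is rational. In case (I) it says that $a/\overline a=\overline b/b$. This number then lies in both fields and equals $\pm1$, so $a,b$ are both real or both purely imaginary. Thus in both cases $\Em[\xi(\fa)\xi'(\fa')]$ equals $\psi(\fa')$ for exact pairs, as does the true average for every $k$, and it vanishes for all other pairs. If $ab\notin\R$, partial summation gives
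\begin{equation}\label{eq:abel}
\frac1{|\Wc|}\sum_{k\in\Wc}w(k)e^{ik\vartheta}\ll\frac{\|w\|_{BV}}{H\|\vartheta/\pi\|},
\end{equation}
where $\|w\|_{BV}$ is the supremum of $|w|$ plus the variation of $w$ on $\Wc$. Recall that $H\ge Q^{1000}$.

By \eqref{eq:pet}, Lemma \ref{lem:kernel} and \eqref{eq:first}, the formulas \eqref{eq:m0} and \eqref{eq:m1} involve $O(Q)$ pairs of integral ideals of norm at most $Q^2$. If $ab\notin\R$, then $ab-\overline{ab}$ is a non-zero algebraic integer of degree at most $4$, whose conjugates have modulus at most $2|ab|\le2Q^2$. Hence $\|\vartheta/\pi\|\gg Q^{-8}$, and \eqref{eq:abel} proves both formulas.

For \eqref{eq:m2} we use \eqref{eq:afe}, the Hecke relations, and Lemma \ref{lem:kernel} with \eqref{eq:first}. They give
\begin{equation}\label{eq:open}
\sum_{f\in\Hc_k}\omega_fY_\xi Y_{\xi'}\Psi=\sum_{\fn}\sum_{d\mid(\ell,|\fn|)}\sum_{m\ge0}\sum_{|\fc|=Dn+m}
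\frac{V_k(|\fn|)\nu_n(\fc)}{\sqrt{n|\fn|}}\Big(1+\frac m{Dn}\Big)^{-k/2}\xi(\fa)\xi'(\fa'),
\end{equation}
with $n=\ell|\fn|/d^2$, $\fa=\fc\fd^{-1}\fl$ and $\fa'=\fn\fl'$. For $m=0$ we have put $\nu_n(\fc)=1$; note that every ideal of norm $Dn$ is divisible by $\fd$. After averaging, the exact terms with $m=0$ give the main term in \eqref{eq:m2}. It remains to bound all other terms that satisfy \eqref{eq:ab}.

Up to a negligible error we may assume that $|\fn|\le KN^2$ and $m\le DnQ/K\le Q^3$. Each $\fn$ then gives $O(Q^4)$ terms, and by \eqref{eq:Vk} the weight of each has $\|w\|_{BV}\ll Q/|\fn|$. By \eqref{eq:abel}, the terms with $\|\vartheta/\pi\|>Q^{-100}$ contribute $O(Q^{106}/H)$, which is acceptable.

Now suppose $\|\vartheta/\pi\|\le Q^{-100}$. Fix $(d,m,\fr)$, in one of $O(Q^4)$ ways, and a dyadic range $x\le|b|<2x$. A term is determined by $(a,b)$. Its weight is $O(Q^3/x^2)$, because $|b|^2=|\fn||\fl'||\fr|$. So it is enough to show that
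\begin{equation}\label{eq:count}
\text{the number of pairs $(a,b)$ to be counted is }O(x^2Q^{-47}).
\end{equation}
Both $D|\fr|a$ and $b$ are algebraic integers, so we can write
\[
2dD|\fr||\fl'|\,a=a_1+a_2\sqrt{-D},\qquad 2b=b_1+b_2\sqrt{-D'}\qquad(a_j,b_j\in\Z).
\]
Set $R_1=D^2\ell|\fl||\fl'|$ and $R_2=DD'\ell|\fl||\fl'|$, both at most $Q^4$, and put $n_j=a_j^2-R_jb_j^2$. Since $|a|^2=(n+m/D)|\fl|/|\fr|$, we have
\begin{equation}\label{eq:pell}
a_1^2+Da_2^2=R_1|2b|^2\Big(1+\frac m{Dn}\Big),\qquad n_1+Dn_2=4d^2D|\fr||\fl||\fl'|^2m .
\end{equation}
The first identity and the bound on $\vartheta$ give
\[
a_1+a_2\sqrt{-D}=\pm2\sqrt{R_1}\;\overline b\,\big(1+O(Q^{-100})\big).
\]
Comparing real and imaginary parts, we obtain $n_1,n_2\ll x^2Q^{-96}$.

Suppose first that $(n_1,n_2)\ne(0,0)$, which forces $x\gg Q^{48}$. By \eqref{eq:pell} there are $O(x^2Q^{-96})$ possible pairs $(n_1,n_2)$, and at most two of them have a zero entry. If $n_j=0$ there are $O(x)$ choices of $(a_j,b_j)$. If $n_j\ne0$ there are $K^{o(1)}$ choices. This is the divisor bound when $R_j$ is a square. Otherwise $\mathbb Q(\sqrt{R_j})$ has at most $\tau(|n_j|)$ ideals of norm $|n_j|$, each with $O(\log K)$ generators of height $K^{O(1)}$. The total is $\ll Q(x^2Q^{-96}+x)\ll x^2Q^{-47}$.

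Finally suppose that $n_1=n_2=0$. Then $m=0$, and $a$ is a real multiple of $\overline b$ or of $b$. The pair is not exact, so $a$ is a real multiple of $b$ and $0<|\Im b^2|\ll x^2Q^{-100}$. Hence $0<\min(|b_1|,|b_2|)\ll xQ^{-100}$, which leaves $O(x^2Q^{-100})$ pairs. This proves \eqref{eq:count}.
\end{proof}

\section{Resonators and large deviations}\label{sec:res}

\subsection{General setting}

Fix a small $\varepsilon>0$, and let $B$ be a parameter with
\[
(\log K)^{-1/4}\le B\le(\log K)^{7/5}.
\]
All estimates below are uniform in $B$. Let $\Dc$ be the set of admissible $D$ with
\[
\big|\log\big(DB^2/(\log K)^3\big)\big|\le\sqrt{\log\log K}.
\]
These satisfy $(\log K)^{1/6}\le D\le(\log K)^4$, and $\sum_{D\in\Dc}1/D\asymp\sqrt{\log\log K}$.

Put $q_0=\varepsilon^{-2}$ and $q_1=N^{\varepsilon^{10}}$, and let $\Pc$ be the set of primes in $(q_0,q_1]$. For $D\in\Dc$ define
\[
\sigma_D^2=\sum_{p\in\Pc}\frac{1+\chi_D(p)}p,\quad U_D=B\sqrt D\log K,\quad v_D=\log U_D+\frac{\sigma_D^2}2,\quad
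\varpi_D=\frac{e^{-v_D^2/(2\sigma_D^2)}}{\sqrt{2\pi}\,\sigma_D}.
\]
We shall look for values $Y_\xi$ of size $U_D$, and $\varpi_D$ is the probability one predicts for this event.

By \eqref{eq:adm} and \eqref{eq:lip}, $\sum_{p\in\Pc}\chi_D(p)/p=\log L(1+1/\log N,\chi_D)+O_\varepsilon(1)=O_\varepsilon(1)$. Hence
\begin{equation}\label{eq:sigma}
\sigma_D^2=\log\log K+O_\varepsilon(1),\qquad v_D=3\sigma_D^2+O(\sigma_D).
\end{equation}
It follows that $v_D^2/(2\sigma_D^2)=3\log U_D-3\sigma_D^2+O(1)$, and so
\begin{equation}\label{eq:mass}
h_D\varpi_D\asymp_\varepsilon\frac1{B^3D\sqrt{\log\log K}},\qquad \sum_{D\in\Dc}h_D\varpi_D\asymp_\varepsilon B^{-3}.
\end{equation}

Our bump function is
\[
\Phi(x)=\frac1{2\pi i}\int_{(s)}e^{-w^4+wx}\,dw .
\]
It does not depend on $s\in\R$. It is real, not identically zero, and decays faster than any exponential. For $\xi\in\Xi_k(D)$ put $x_p=\lambda_f(p)a_\xi(p)/\sqrt p$. The resonator is a truncated Taylor expansion of $\Phi(\sum_{p\in\Pc}x_p-v_D)$:
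\begin{equation}\label{eq:R}
\begin{split}
R_\xi&=\sum_{n:\ p\mid n\Rightarrow p\in\Pc}g\Big(\frac{\log n}{\log N}\Big)\Phi^{(\Omega(n))}(-v_D)\prod_{p^j\|n}\frac{x_p^j}{j!}\\
&=\int_{(s)}\int_\R\exp\Big(-w^4-wv_D+w\sum_{p\in\Pc}x_p\,p^{-it/\log N}\Big)G(it)\frac{dt}{2\pi}\frac{dw}{2\pi i}.
\end{split}
\end{equation}
It is real, and the second formula holds for every $s$.

The small primes are removed by the factor $M_\xi=\prod_{p\le q_0}\Lc_p(0;\xi)^{-1}$, formed with $\lambda_f$ in place of $X$. If $\lambda_f(p)=2\cos\varphi_p$, then
\[
\Lc_p(0;\xi)^{-1}=\Big(1-\frac{\chi_D(p)}p\Big)^{-1}\prod_{\fp\mid p}\prod_\pm\big(1-\xi(\fp)e^{\pm i\varphi_p\deg\fp}|\fp|^{-1/2}\big).
\]
The factors come in conjugate pairs. So $M_\xi$ is positive, $M_\xi\asymp_\varepsilon1$, and $M_\xi$ is a polynomial in the $\lambda_f(p)$ and $\xi(\fp)$ with degree and coefficients $O_\varepsilon(1)$. Finally, set
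\[
Y_\xi^*=\frac{Y_\xi M_\xi}{U_D}\ge0,\qquad S=\sum_{p\in\Pc}\frac{\lambda_f(p^2)}p,\qquad I_b=\int_\R\Phi(x)^2e^{(b-3)x}\,dx>0 .
\]

\begin{proposition}[Resonated moments]\label{prop:res}
Let $D,D'\in\Dc$ and $b,b'\in\{0,1\}$, and write $\mathcal T=\Eh[R_\xi^2(Y_\xi^*)^bR_{\xi'}^2(Y^*_{\xi'})^{b'}]$.
\begin{enumerate}[i.]
\item $\Eh[R_\xi^2(Y_\xi^*)^b]=(I_b+O(\varepsilon))\varpi_D$, and $\Eh[R_\xi^2Y_\xi^*S^2]\ll\varpi_D$.
\item In case (I), $\mathcal T=(I_bI_{b'}+O(\varepsilon))\varpi_D\varpi_{D'}$.
\item In case (II) with $\psi=1$, $\mathcal T\ll_\varepsilon\varpi_D$.
\item In case (II) with $\psi\ne1$, $\mathcal T\le\varpi_D^2(\log K)^{o(1)}$ and $\Eh[R_\xi^2Y_{\xi'}]\le\varpi_D(\log K)^{o(1)}$.
\end{enumerate}
\end{proposition}

\subsection{An Euler product}

We drop the subscript $D$, and mark the quantities attached to $D'$ or $\xi'$ with a prime. For $j,j'\in\{0,2\}$ and $b,b'\in\{0,1\}$ consider
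\[
\mathfrak M=\Eh\big[R_\xi^j(Y_\xi M_\xi)^bR_{\xi'}^{j'}(Y_{\xi'}M_{\xi'})^{b'}\big].
\]
The expansion of a product of $e$ factors $\lambda_f(p)a_\xi(p)$ or $\lambda_f(p)a_{\xi'}(p)$ has coefficients of total size at most $4^e$. Counting with this weight, and taking $s=0$ in \eqref{eq:R}, the coefficients of $R_\xi$ have total size
\[
\ll\int_\R e^{-t^4}\sum_{n\le N}\prod_{p^e\|n}\frac{(4|t|/\sqrt p)^e}{e!}\,dt\le N\int_\R\exp\Big(-t^4+4|t|\sum_pp^{-3/2}\Big)dt\ll N .
\]
As $Q=N^5$, the product $R_\xi^jM_\xi^bR_{\xi'}^{j'}M_{\xi'}^{b'}$ is a short polynomial, and so is $R_\xi^2M_\xi S^2$.

Apply Proposition \ref{prop:twisted}, exchanging $\xi$ and $\xi'$ if $(b,b')=(0,1)$. Then insert \eqref{eq:R} for each resonator, with variables $(w_l,t_l)_{l\le j}$ and $(w'_l,t'_l)_{l\le j'}$. If $b=b'=1$, insert also \eqref{eq:V}, with $u=(1+it_0)/\log N$; otherwise put $u=t_0=0$. With
\[
W=b+\sum_lw_l,\qquad W'=b'+\sum_lw_l',
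\]
the result is
\begin{equation}\label{eq:integral}
\mathfrak M=\int e^{-v(W-b)-v'(W'-b')}\,\Ec\;d\Pi+O(Q^{-1}).
\end{equation}
Here $d\Pi$ is the product of the measures $e^{-w^4}dw/(2\pi i)$ and $G(it)\,dt/(2\pi)$, one pair for each resonator, and, if $b=b'=1$, of $J(u)\,du/(2\pi iu)$. The function $\Ec$ is the mean of $\prod_p\Ec_p$ over the signs at the ramified primes, where, with expectations conditional on these signs,
\[
\Ec_p=\begin{cases}
\Em\big[(\Lc_p(u;\xi')/\Lc_p(0;\xi'))^{b'}\big],&p\le q_0,\\[2pt]
\Em\big[e^{s_px_p+s_p'x_p'}\Lc_p(0;\xi)^b\Lc_p(u;\xi')^{b'}\big],&p\in\Pc,\\[2pt]
\Em\big[\Lc_p(0;\xi)^b\Lc_p(u;\xi')^{b'}\big],&p>q_1.
\end{cases}
\]
We have written $s_p=\sum_lw_lp^{-it_l/\log N}$, and similarly $s'_p$.

For $p>q_1$ we have $\Ec_p=1$ unless $b=b'=1$. In that case
\[
\Ec_p=1+\Em[a_\xi(p)a_{\xi'}(p)]p^{-1-u}+O(p^{-2}),
\]
so the product converges absolutely, and the middle term vanishes in case (I). Since $\Re u=1/\log N$ and $\log q_1=\varepsilon^{10}\log N$, we obtain
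\begin{equation}\label{eq:large}
\prod_{p>q_1}\Ec_p=1+O(1/q_1)\ \text{ in case (I)},\qquad \prod_{p>q_1}\Ec_p\ll_\varepsilon1\ \text{ in case (II)}.
\end{equation}

Let $\kappa=0$ in case (I). In case (II) let $\kappa=\sum_{p\in\Pc}a_\psi(p)/p$, where $a_\psi(p)=\sum_{|\fp|=p}\psi(\fp)$. Put $r=1+\sum|w_l|+\sum|w_l'|$ and $T=1+|t_0|+\sum|t_l|+\sum|t_l'|$.

\begin{lemma}\label{lem:euler}
Uniformly in all the variables and in the ramified signs,
\[
\prod_{p\le q_1}\Ec_p=\exp\Big(\frac{\sigma^2}2(W^2-b)+\frac{\sigma'^2}2(W'^2-b')+\kappa WW'\Big)\Big(1+O\big(\varepsilon e^{C(r^3+T^{3/10})}\big)\Big).
\]
\end{lemma}

\begin{proof}
The primes $p\le q_0$ contribute $1+O_\varepsilon(|u|)$, which is $1+O(\varepsilon T)$ for large $K$.

Let $p\in\Pc$ and $\rho=r/\sqrt p$. We have
\[
\Lc_p(u;\xi)=1+x_pp^{-u}+X(p^2)a_\xi(p^2)p^{-1-2u}+O(p^{-3/2}),
\]
and $X(p)$ and $X(p^2)$ have mean zero. Expanding to second order therefore gives
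\begin{equation}\label{eq:local}
\Ec_p=1+m_p+O(\rho^3e^{C\rho}),
\end{equation}
where
\[
m_p=\tfrac12\Em\Big[\big((s_p+b)x_p+(s_p'+b'p^{-u})x_p'\big)^2-bx_p^2-b'p^{-2u}x_p'^2\Big]\ll\rho^2 .
\]
Treating $\rho\le1$ and $\rho>1$ separately, we get $|\Ec_pe^{-m_p}-1|\le e^{C\rho^3}-1$. As $\sum_{p>q_0}p^{-3/2}\ll\varepsilon$, it follows that
\[
\Big|\prod_{p\in\Pc}\Ec_pe^{-m_p}-1\Big|\le e^{C\varepsilon r^3}-1 .
\]

It remains to sum $m_p$. We have $\Em[x_p^2]=(1+\chi_D(p))/p$. In case (II), $\Em[x_px_p']=a_\psi(p)/p$. In case (I), $\Em[x_px_p']=0$ unless $p\mid D$, and by \eqref{eq:adm} the sum of $1/p$ over such $p\in\Pc$ is $O(\varepsilon)$. Replacing $p^{-u}$ and all the factors $p^{-it/\log N}$ by $1$ changes $\sum m_p$ by
\[
\ll r^2\sum_{p\le q_1}\frac1p\Big(\frac{T\log p}{\log N}\Big)^{1/10}\ll\varepsilon r^2T^{1/10}\le\varepsilon(r^3+T^{3/10}).
\]
Hence $\sum_{p\in\Pc}m_p$ equals the exponent in the statement, up to $O(\varepsilon(r^3+T^{3/10}))$. The lemma follows from $e^{\varepsilon x}-1\le\varepsilon e^x$, valid for $x\ge0$.
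\end{proof}

\subsection{Evaluation of the integrals: Proof of Proposition \ref{prop:res}}

\begin{proof}
All contours will have bounded real part. The densities in $d\Pi$ are then $O(e^{-|w|^4/2})$ and $O(e^{-|t|^{1/2}/2})$. They absorb the factor $e^{C(r^3+T^{3/10})}$, leaving a product of bounded integrable functions of the separate variables. By the definition of $v$,
\begin{equation}\label{eq:norm}
U^{-b}\exp\Big(-v(W-b)+\frac{\sigma^2}2(W^2-b)\Big)=\exp\Big(-vW+\frac{\sigma^2W^2}2\Big).
\end{equation}
On the line $W=v/\sigma^2+i\gamma$ the right side equals
\begin{equation}\label{eq:saddle}
\sqrt{2\pi}\,\sigma\varpi\, e^{-\sigma^2\gamma^2/2},
\end{equation}
whose integral over $\gamma$ is $2\pi\varpi$. Recall from \eqref{eq:sigma} that $v/\sigma^2=3+o(1)$.

For the first formula in (i.), take $j=2$, $j'=b'=0$ and $\Re w_l=(v/\sigma^2-b)/2$. By \eqref{eq:saddle}, the error term of Lemma \ref{lem:euler} contributes $O(\varepsilon\varpi)$ to $U^{-b}\mathfrak M$. In the main term each integral over $t_l$ gives $g(0)=1$. The right side of \eqref{eq:norm} is the mean of $e^{W(\mathcal N-v)}$, where $\mathcal N$ is a centered Gaussian of variance $\sigma^2$. So the integral over $w_1,w_2$ is the mean of $\Phi(\mathcal N-v)^2e^{b(\mathcal N-v)}$, namely
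\[
\varpi\int_\R\Phi(x)^2\exp\Big(bx-\frac{vx}{\sigma^2}-\frac{x^2}{2\sigma^2}\Big)dx=(I_b+o(1))\varpi .
\]
For the second formula in (i.), write $S^2=\frac1{\pi i}\oint_{|\zeta|=1}e^{\zeta S}\zeta^{-3}\,d\zeta$ in the model. This inserts $e^{\zeta X(p^2)/p}$ into $\Ec_p$ for $p\in\Pc$. Since $X(p^2)$ has mean zero, \eqref{eq:local} still holds, and the same argument gives the bound $O(\varpi)$.

For (ii.), take $j=j'=2$ and choose both sets of contours as above. Since $\kappa=0$, the main term is a product of two integrals of the kind just evaluated, multiplied by $V(1)=1+o(1)$ if $b=b'=1$. By \eqref{eq:large} and \eqref{eq:saddle} the error is $O(\varepsilon\varpi\varpi')$.

In (iii.) we have $\kappa=\sigma^2$. After division by $U^{b+b'}$, the exponential factor in the integrand is the right side of \eqref{eq:norm} with $W+W'$ in place of $W$. Put all four contours on $\Re w=(v/\sigma^2-b-b')/4$, and apply \eqref{eq:large} and \eqref{eq:saddle}.

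In (iv.) the function $L(s,\psi)$ is entire, of degree two and conductor $D$. The convexity bound gives $|L(s,\psi)|\le D^{o(1)}$ for $1\le s\le2$. Therefore
\[
\kappa=\log|L(1+1/\log N,\psi)|+O_\varepsilon(1)\le o(\log\log K).
\]
Choose the contours as in (ii.), so that $W=v/\sigma^2+i\gamma$ and $W'=v/\sigma^2+i\gamma'$. Since $|\kappa|\le\sigma^2$, the form $\frac12\sigma^2(\gamma^2+\gamma'^2)+\kappa\gamma\gamma'$ is non-negative. Hence $\mathcal T\ll_\varepsilon\sigma^2\varpi^2e^{10\max(\kappa,0)}$, which is the first bound. For the second, take $(j,b,j',b')=(2,0,0,1)$. Then $W'=1$, and \eqref{eq:integral} gives $\mathfrak M\ll\sigma\varpi e^{4\max(\kappa,0)}$. This suffices, because $R_\xi^2Y_{\xi'}\ge0$ and $M_{\xi'}\asymp_\varepsilon1$.

In every case the error $O(Q^{-1})$ in \eqref{eq:integral} is harmless, since $\varpi$ exceeds a fixed negative power of $\log K$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

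\subsection{Counting large \texorpdfstring{$L$}{L}-values}

Let $c_1=I_1/(2I_0)$. For $f\in\Hc_k$ define
\[
Z=\sum_{D\in\Dc}\sum_{\xi\in\Xi_k(D)}R_\xi^2(Y_\xi^*-c_1),\qquad\text{and put}\qquad
\mu=\frac{I_1}2\sum_{D\in\Dc}h_D\varpi_D\asymp_\varepsilon B^{-3}.
\]

\begin{lemma}\label{lem:Z}
We have $\Eh[Z]=(1+O(\varepsilon))\mu$ and $\Eh[Z^2]\le(1+O(\varepsilon))\mu^2+O_\varepsilon(\mu)$.
\end{lemma}

\begin{proof}
The first claim follows from Proposition \ref{prop:res}(i.). For the second, expand $Z^2$. By part (ii.), the terms with $D\ne D'$ contribute at most $(1+O(\varepsilon))\mu^2$. By part (iii.), those with $\xi=\xi'$ contribute $O_\varepsilon(\mu)$. By part (iv.), the rest contribute at most $(\log K)^{o(1)}\sum_D(h_D\varpi_D)^2$. This is $o(\mu)$, because $h_D\varpi_D\le(\log K)^{-2}$ by \eqref{eq:mass}.
\end{proof}

\subsection{From periods to values on \texorpdfstring{$\Cc$}{C}}

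By Duke's theorem \cite{Duke}, the CM points of discriminant $-D$ equidistribute in $\Gamma\backslash\mathbb H$ as $D\to\infty$. So for large $K$ we can choose, for every $D\in\Dc$, an ideal $\fa_D$ whose CM point has a representative in $\Cc$. Then $|F(\fa_D)|\le\M(f)$. By \eqref{eq:period}, for each $\xi\in\Xi_k(D)$,
\[
F(\fa_D)=\overline{\xi(\fa_D)}P_\xi+\Delta_\xi,\qquad \Delta_\xi=\sum_{\xi'\ne\xi}\overline{\xi'(\fa_D)}P_{\xi'} .
\]
To exclude cancellation between the two terms we use
\[
Z_1=\frac{L_f}{\sqrt{\log K}}\sum_{D\in\Dc}\sum_{\xi\in\Xi_k(D)}R_\xi^2|\Delta_\xi|^2\ge0 .
\]

\begin{lemma}\label{lem:Z1}
We have $\Eh[Z_1]=o(\mu)$. If $Z(f)>Z_1(f)$, then $L_f|F(\fa_D)|^2\gg_\varepsilon B\log K$ for some $D\in\Dc$.
\end{lemma}

\begin{proof}
The number $\omega_fL_f$ is constant on $\Hc_k$, and $R_\xi^2$ is a short polynomial. So by Lemma \ref{lem:kernel} the cross terms in $|\Delta_\xi|^2$ contribute negligibly. By \eqref{eq:wald} and Proposition \ref{prop:res}(iv.),
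\[
\Eh[L_fR_\xi^2|\Delta_\xi|^2]=\frac\pi{2h_D}\sum_{\psi\ne1}\Eh[R_\xi^2Y_{\xi\psi}]+O(K^{-1})\le\varpi_D(\log K)^{o(1)} .
\]
This proves the first claim.

If $Z>Z_1$, then some $D$ and $\xi$ satisfy
\[
Y_\xi^*>c_1+\frac{L_f|\Delta_\xi|^2}{\sqrt{\log K}}.
\]
By \eqref{eq:wald}, $L_f|P_\xi|^2\asymp_\varepsilon Y_\xi^*B\log K$. Hence $L_f|P_\xi|^2\gg_\varepsilon B\log K$ and $|P_\xi|^2\gg_\varepsilon(\log K)^{1/4}|\Delta_\xi|^2$. The latter gives $|F(\fa_D)|\ge\frac12|P_\xi|$ for large $K$.
\end{proof}

\subsection{Removing the harmonic weights}\label{sec:weights}

Since $|\Hc_k|\asymp K$, every set $\mathcal A\subset\Hc$ satisfies
\begin{equation}\label{eq:weights}
\Pr(\mathcal A)\asymp\Eh[L_f\mathbf 1_{\mathcal A}].
\end{equation}
The next lemma is standard, and we include its short proof.

\begin{lemma}\label{lem:Lf}
For every $f\in\Hc$ we have $\log L_f=S+O_\varepsilon(1)$. Moreover, for every $\eta>0$ there is a constant $C_\eta$ such that $\Pr(L_f>C_\eta)\le\eta/2$ for all large $K$.
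\end{lemma}

\begin{proof}
Write $L(s)=L(s,\operatorname{sym}^2f)$ and $s_1=1+1/\log K$. For $1\le s\le s_1$ the Hadamard factorization gives
\[
\frac{L'}L(s)=\sum_\rho\Re\frac1{s-\rho}+O(\log K),
\]
where $\rho$ runs over the non-trivial zeros. At $s=s_1$ the left side is $O(\log K)$ by Deligne's bound, and hence so is the sum. All zeros satisfy $\Re\rho<1$ and $|1-\rho|\gg1/\log K$, by \cite{HL} and its appendix (see also \cite[Theorem 5.44]{IK}). Thus $0\le\Re(s-\rho)^{-1}\ll\Re(s_1-\rho)^{-1}$, and $L'/L\ll\log K$ on $[1,s_1]$. Consequently
\[
\log L_f=\log L(s_1)+O(1)=\sum_{p\le K}\frac{\lambda_f(p^2)}p+O(1)=S+O_\varepsilon(1).
\]
The Eichler--Selberg trace formula \cite{Zag} gives $\E[\lambda_f(n^2)]=1/n+O(n^3/K)$, and therefore $\E[S^2]\ll1$. The second claim follows from Chebyshev's inequality, applied with any one fixed value of $\varepsilon$.
\end{proof}

\subsection{Conclusion of the proof}

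\begin{proof}[Proof of Theorem \ref{thm:main}(i.)]
Let $B>0$ be fixed. By Lemma \ref{lem:Z} and \eqref{eq:pet}, $\Eh[(Z-\mu)^2]\le O(\varepsilon\mu^2)+O_\varepsilon(\mu)$. Together with Lemma \ref{lem:Z1}, this gives
\[
\Ph(Z\le Z_1)\le\Ph(Z\le\mu/2)+\Ph(Z_1\ge\mu/2)\le O(\varepsilon)+O_\varepsilon(B^3)+o(1).
\]
Given $\eta$, take $C_\eta$ from Lemma \ref{lem:Lf}. Then choose $\varepsilon$ small in terms of $\eta$, and $B$ small in terms of $\eta$ and $\varepsilon$. By \eqref{eq:weights} we can arrange in this way that
\[
\Pr(Z\le Z_1,\ L_f\le C_\eta)\le\eta/2 .
\]
So with probability at least $1-\eta$ we have both $Z>Z_1$ and $L_f\le C_\eta$. For such $f$, Lemma \ref{lem:Z1} gives $D\in\Dc$ with $\M(f)^2\ge|F(\fa_D)|^2\gg_\eta\log K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii.)]
Fix $\varepsilon$, depending only on $\theta$, so that $\Eh[Z]\ge\frac34\mu$. Let $1\le B\le(\log K)^{7/5}$, and set
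\[
Z_2=\frac{S^2}{C_1^2}\sum_{D\in\Dc}\sum_{\xi\in\Xi_k(D)}R_\xi^2Y_\xi^*\ge0,\qquad \mathcal A=\{f\in\Hc:\ Z>Z_1+Z_2\}.
\]
By Proposition \ref{prop:res}(i.) we may fix $C_1$ so that $\Eh[Z_2]\le\mu/8$. Then, by Lemma \ref{lem:Z1} and the Cauchy--Schwarz inequality,
\[
\frac\mu2\le\Eh[Z-Z_1-Z_2]\le\Eh[Z\mathbf 1_{\mathcal A}]\le\Eh[Z^2]^{1/2}\,\Ph(\mathcal A)^{1/2}.
\]
Lemma \ref{lem:Z} now yields $\Ph(\mathcal A)\gg\mu^2/(\mu^2+\mu)\gg B^{-3}$.

On $\mathcal A$ we have $Z>Z_2$, which forces $|S|<C_1$. Hence $L_f\asymp1$ on $\mathcal A$ by Lemma \ref{lem:Lf}, and \eqref{eq:weights} gives $\Pr(\mathcal A)\gg B^{-3}$. On $\mathcal A$ we also have $Z>Z_1$, so Lemma \ref{lem:Z1} gives $D\in\Dc$ with $\M(f)^2\ge|F(\fa_D)|^2\gg B\log K$. It remains to take $B=C_2A^2$ with a sufficiently large constant $C_2$. This is allowed for $1\le A\le(\log K)^{2/3}$.
\end{proof}

In both proofs the large value is taken at the CM point of $\fa_D$, with $D\le(\log K)^4$. This gives the last assertion of Theorem \ref{thm:main}.

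\end{document}
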